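# Opportunistic QKD: Optimal Use of Idle WDM Capacity and the Law of Key Depletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum key distribution (QKD) can run on the wavelength channels that classical traffic leaves idle. Using a guard band against four-wave mixing (FWM), Chaudhary et al. found 45–65% of an 80-channel grid to be available, and described the depletion time of the key buffer by an empirical fit. We determine the maximum number of FWM-free quantum channels for every grid size and classical load. In the same model and traffic categories, the available share rises to about 62–80%, and no allocation does better. We then derive the depletion law under periodic, quantized, long-range-dependent traffic with Hurst parameter $H$. For a large reset level $B_0$, the survival probability agrees with that of fractional Brownian motion up to a relative error that vanishes uniformly over all times. For every $B_0$, it is asymptotic to $V(B_0)n^{H-1}$ after $n$ slots, and $V(B_0)$ grows as $B_0^{(1-H)/H}$. Finally, we show that the total duration of service outages is independent of $B_0$ up to a bounded term.

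## I. Introduction

QKD is ready for use outside the laboratory [1], but dedicated fibers make it expensive to deploy. Sharing a wavelength division multiplexing (WDM) link with classical data avoids this cost. It also exposes the quantum signals to FWM, Raman scattering and filter leakage [2], [3].

Classical links are dimensioned for peak demand, so many channels are idle most of the time. Chaudhary, Munar Vallespir, Viladomat Jasso and Nötzel [4] proposed lending these channels to QKD and storing the key in a buffer. They place $k$ classical channels in one block, followed by $k-1$ guard channels. Their simulations indicate a heavy-tailed depletion time, which they fit with a Bihill function.

Earlier work showed that interleaving quantum and classical channels avoids FWM products [5], [6], and gave near-optimal numerical assignments under other crosstalk models [7]. The idea of interleaving is due to that literature. To our knowledge, the exact capacity of a finite grid, with a converse covering all placements, has not been determined.

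Buffer depletion is a persistence problem. For fractional Brownian motion (fBM), Molchan found the exponent $1-H$ [8], and Aurzada and Baumgarten treated logarithmic moving barriers [9]. Exact asymptotics were recently obtained by Mönch for $H<1/2$ [10] and by Hashorva and Novikov for all $H$ [11]. These results concern a Gaussian, self-similar process, and the key buffer is neither. For sums of bounded stationary increments, Aurzada, Guillotin-Plantard and Pène [12] obtained the order of decay at a fixed level, with unmatched constants.

In this work, we solve the allocation problem exactly (Theorem 1). We compare the buffer with fBM in relative error, uniformly in time (Theorem 2), and obtain its exact tail asymptotics (Theorem 3). Only Theorem 3 relies on the preprint [11].

Section II fixes the traffic model. Section III treats channel allocation and buffer dynamics. Section IV derives the consequences for availability, reliability, recovery and hitting times. Section V concludes.

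## II. Classical Data Traffic Model

### A. Deterministic and Stochastic Components

We use the model of [4] in slotted time. One slot is the unit lag of the noise, and a day has an integer number $T_{24}$ of slots. In slot $t=1,2,\dots$, classical traffic needs

$$N_C(t)=\big\lceil p\,m(t)e^{\sigma X_t}\big\rceil,\qquad m(t)=1-\alpha\sin^2(\pi t/T_{24})$$

channels, where $p,\sigma>0$ and $0\le\alpha<1$. The sequence $X_t$ is unit-variance fractional Gaussian noise with $H\in(1/2,1)$. We write $X_t=W(t-1)-W(t)$, where $W$ is a standard fBM, so that $W$ rises when traffic is light.

### B. Statistical Properties of the Noise

We use three standard facts.

- **(F1)** For $j\ge1$, the autocovariance is $\gamma(j)=H(2H-1)\int_0^1\!\int_0^1(j+u-v)^{2H-2}du\,dv$. It is positive, decreasing, convex and $O(j^{2H-2})$.
- **(F2)** The spectral density is at least $c(1-\cos\omega)|\omega|^{-2H-1}$ on $[-\pi,\pi]$, so it is bounded away from zero. The covariance matrices $\Gamma_t$ of $(X_1,\dots,X_t)$ therefore have uniformly bounded inverses.
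- **(F3)** Increments of $W$ are nonnegatively correlated. By Pitt's theorem [13], events that are increasing in these increments are positively correlated. Events in continuous time are covered by refining finite grids.

Constants $C$ may change from line to line. They depend only on the model, on fixed exponents and on their subscripts.

## III. Quantum-Classical Coexistence on the WDM Grid

### A. Optimal Channel Allocation

Let $I=\{0,\dots,N-1\}$ be the grid and $A\subset I$ the set of classical channels. As in [4], a channel is unusable for QKD if it is occupied or receives an FWM product $f_i+f_j-f_l$. The blocked set is thus

$$F(A)=(A+A-A)\cap I .$$

The rule of [4] takes $A=\{0,\dots,k-1\}$ and leaves $q_0(k)=\max\{N-2k+1,0\}$ quantum channels.

To bound $|F(A)|$ for arbitrary $A$, we reduce modulo the diameter of $A$, a device used by Lev and Smeliansky [14]. We also use Kneser's theorem [15]: if $G$ is the stabilizer of $Y+Y$ in a finite abelian group, then $|Y+Y|\ge2|Y+G|-|G|$.

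**Lemma 1.** *If $|A|=k\ge2$ and the differences of $A$ have greatest common divisor $1$, then $|F(A)|\ge\min\{N,2k-2\}$.*

*Proof.* Translate $A$ and $I$ so that $\min A=0$ and $\max A=l$. The image $\bar A$ of $A$ in $\mathbb Z_l$ has $k-1$ elements. For $a,a'\in A$, one of $a+a'-0$ and $a+a'-l$ lies in $[0,l]$. Hence $F(A)$ contains all $|\bar A+\bar A|+1$ integers in $[0,l]$ whose residues belong to $\bar A+\bar A$.

Suppose first that $\bar A+\bar A=\mathbb Z_l$, so that $[0,l]\subset F(A)$. We may assume $e=2k-l-2\ge1$, since otherwise we are done. For $1\le j\le e$, the sets $A$ and $A+j$ lie in an interval of fewer than $2k$ integers, so they meet. Thus $j\in A-A$, and both $-j$ and $l+j$ belong to $A+A-A$. It follows that $F(A)\supset I\cap[-e,l+e]$. This set is either all of $I$ or has at least $l+e+1=2k-1$ elements.

Otherwise, the stabilizer of $\bar A+\bar A$ is generated by a divisor $d\ge2$ of $l$ and has order $h=l/d$. Let $\tilde A$ be the image of $A$ in $\mathbb Z_d$. Put $r=|\tilde A|$ and $\omega=rh-(k-1)\ge0$. By Kneser's theorem, we have already found at least

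$$(2r-1)h+1=2k-2+(2\omega-h+1)\tag{1}$$

blocked channels. This suffices unless $2\omega<h-1$, which we now assume.

The set $\tilde A$ generates $\mathbb Z_d$, and $\tilde A+\tilde A\ne\mathbb Z_d$. So $\tilde A+\tilde A$ is not invariant under subtraction of every element of $\tilde A$. Choose $r_1,r_2,r_3\in\tilde A$, represented in $[0,d-1]$, with $r_1+r_2-r_3\notin\tilde A+\tilde A$.

Each set $T_i=\{0\le t<h: r_i+dt\in A\}$ has at least $h-\omega>h/2$ elements. Therefore $T_2$ meets $T_3$, and $r_2-r_3\in A-A$. The integers $r_1+dt+(r_2-r_3)$ with $t\in T_1$ lie in $A+A-A$ and were not counted in (1). Since $|r_2-r_3|<d$, at most one of them lies outside $[0,l]$. Adding $h-\omega-1$ to (1) gives $2k-2+\omega$. ∎

**Theorem 1.** *For $2\le k\le N$, let $d_k=\lfloor (N-1)/(k-1)\rfloor$. The maximum number of FWM-free quantum channels alongside $k$ classical channels is*

$$q^*(k)=N-\rho(k),\qquad \rho(k)=\max\{k,\lfloor N/d_k\rfloor\}.\tag{2}$$

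*It is attained by placing the classical channels in one residue class modulo $d_k$. Moreover, $q^*(k)>q_0(k)$ for $2\le k\le\lceil N/2\rceil$.*

*Proof.* The residue classes of $I$ modulo $d$ have sizes $\lfloor N/d\rfloor$ and $\lceil N/d\rceil$. The larger size is at least $k$ exactly when $d\le d_k$. Hence $\rho(k)$ is the smallest size of a residue class, of any modulus, with at least $k$ elements. If $A$ lies in such a class, so does $F(A)$. This proves achievability.

Let $j$ be the largest integer with $\lceil N/2^j\rceil\ge k$. Then

$$\rho(k)\le\lceil N/2^j\rceil\le2\lceil N/2^{j+1}\rceil\le2k-2.\tag{3}$$

Together with $\rho(k)\le\lceil N/2\rceil<N$ for $k\le\lceil N/2\rceil$, this gives the strict improvement over $q_0$.

For the converse, take any $A$ with $|A|=k$, and let $d$ be the greatest common divisor of its differences. Then $A$ lies in a residue class modulo $d$ of some size $n\ge\rho(k)$. Rescale this class to $\{0,\dots,n-1\}$. Lemma 1 and (3) give $|F(A)|\ge\min\{n,2k-2\}\ge\rho(k)$. ∎

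We set $q^*(1)=N-1$ and $q^*(k)=0$ for $k>N$.

*Remark 1 (No retuning).* The optimal placement changes with $k$. If lit channels cannot be moved, light them in order of decreasing divisibility by $2$, starting with channel $0$, and release them in reverse order. The first $k$ channels are then multiples of the $2^j$ in (3), so this rule also strictly improves on $q_0$. For $N=80$ it leaves at least 70, 60 and 40 quantum channels for $k\le10$, $20$ and $40$.

*Remark 2 (Adjacent-channel isolation).* Suppose the neighbors of classical channels must also stay empty. Then every placement blocks at least $\min\{N,2k-2\}$ channels. For $d=1$ this is Lemma 1. For $d\ge2$, the disjoint sets $A$ and $(A+1)\cap I$ already contain $2k-1$ channels. Under this extra constraint, the rule of [4] is therefore within one channel of optimal.

### B. Stochastic Dynamics of the Key Buffer

Let $q$ be any nonincreasing allocation rule with $q(1)>0$ and $q(k)=0$ for $k>N$, such as $q_0$ or $q^*$. We keep both the rounding of $N_C$ and the saturation of $q$ at zero. Key is measured in units of the output of one channel in one slot.

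Put $\Delta_j=q(j)-q(j+1)$ and $z_{tj}=\sigma^{-1}\ln\big(j/(p\,m(t))\big)$. Then $q(N_C(t))=\sum_{j=1}^N\Delta_j\mathbf 1\{X_t\le z_{tj}\}$. With $\Phi$ and $\varphi$ the standard normal distribution function and density, define

$$\bar q=\frac1{T_{24}}\sum_{t=1}^{T_{24}}\sum_{j=1}^N\Delta_j\Phi(z_{tj}),\qquad \kappa=\frac1{T_{24}}\sum_{t=1}^{T_{24}}\sum_{j=1}^N\Delta_j\varphi(z_{tj})>0.\tag{4}$$

Here $\bar q$ is the mean number of quantum channels, and $\kappa$ will measure the volatility of the buffer. As in [4], we study the balanced regime, in which key is consumed at the constant rate $\bar q$. The net production is

$$S(n)=\sum_{t=1}^n\big(q(N_C(t))-\bar q\big),$$

interpolated linearly between integers.

Fix exponents $\max\{1/2,2H-1\}<\zeta<\beta<H$. The next lemma is a version, for periodic coefficients and all moments, of Taqqu's reduction principle [16].

**Lemma 2.** *We have $S(n)=\kappa\,(W(n)+R_n)$, where $R_n$ is a function of $X_1,\dots,X_n$ and $\|R_n\|_r\le C_rn^\zeta$ for every $r\ge2$.*

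*Proof.* Let $a_t=\sum_j\Delta_j\varphi(z_{tj})$. The Hermite expansion reads $q(N_C(t))=\mathbb E\,q(N_C(t))-a_tX_t+u_t(X_t)$, where $u_t$ contains only degrees $d\ge2$. Thus

$$\kappa R_n=\sum_{t\le n}\big(\mathbb E\,q(N_C(t))-\bar q\big)-\sum_{t\le n}(a_t-\kappa)X_t+\sum_{t\le n}u_t(X_t).$$

The first sum is bounded by periodicity. The partial sums of $a_t-\kappa$ are also bounded. Summation by parts turns the second sum into a boundary term plus a combination of the differences $X_t-X_{t+1}$ with bounded coefficients. These differences have absolutely summable covariances by (F1). The second sum is therefore Gaussian with variance $O(n)$.

For the third sum, choose a multiple $L$ of $T_{24}$ such that $\varrho^2=2\gamma(L)\le1/(4(r-1))$. It suffices to treat each residue class of $t$ modulo $L$, on which $u_t=u$ is fixed. The sequence $\varrho^2,\gamma(L),\gamma(2L),\dots$ is convex and decreases to zero, so it is a covariance by Pólya's criterion. Along the class, we may therefore represent the noise as

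$$\varrho U_j+\sqrt{1-\varrho^2}\,\xi_j .$$

Here the $\xi_j$ are independent standard normal variables. The sequence $U$ is independent of them and is stationary standard Gaussian, with correlations $\gamma(jL)/\varrho^2$.

Given $U$, the terms $u-\mathbb E[u\mid U]$ are independent and centered, with bounded moments. By the Marcinkiewicz–Zygmund inequality, their sum has $L^r$ norm $O(\sqrt n)$.

Write $u=\sum_{d\ge2}c_dP_d$ in orthonormal Hermite polynomials, so that $|c_d|\le N$. The conditional means are $\sum_dc_d\varrho^dP_d(U_j)$. For $d\ge2$, (F1) gives

$$\Big\|\sum_{j\le n}P_d(U_j)\Big\|_2^2\le\sum_{j,j'\le n}\operatorname{Corr}(U_j,U_{j'})^2\le C_rn^{2\zeta}.$$

By Gaussian hypercontractivity [17], the $L^r$ norm is at most $(r-1)^{d/2}$ times the $L^2$ norm. Since $\varrho\sqrt{r-1}\le1/2$, the series over $d$ converges and is $O(n^\zeta)$. ∎

### C. Buffer States and Transitions

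#### 1) Available state

The buffer starts at the reset level $B_0$ and is depleted at time

$$\tau=\inf\{t:B_0+S(t)\le0\}.$$

Let $\Psi(x)=\mathbb P(\min_{[0,1]}W\ge-x)$. Lemma 2 suggests that $\mathbb P(\tau>n)$ is close to $\Psi(B_0/(\kappa n^H))$. Both quantities tend to zero as $n\to\infty$, however, so a limit theorem with additive error says nothing about the tail. We need estimates relative to the probability of survival.

For a finite set $T$ of positive integers and a barrier $f$, put

$$Q_T(f)=\mathbb P\big(W(s)>-f(s)\text{ for all }s\in T\big),$$

and write $Q_n$ when $T=\{1,\dots,n\}$. For $b>0$ define

$$h_b(s)=\max\{b,\;b^{1-\beta/H}s^\beta\},\qquad g_b(s)=h_b(s)\mathbf 1\{s>b^{1/H}\}.$$

The function $Q_T$ is log-concave in $f$ by Prékopa's theorem [18]. Log-concavity and sensitivity bounds on each scale also underlie [11]. The following form has a short direct proof.

**Lemma 3.** *There are $\delta_0,C,\theta>0$, depending only on $H$ and $\beta$, such that the following hold for all $T$, $b>0$, $0\le\delta\le\delta_0$ and $\lambda\ge1$.*

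*(a) If $f\ge0$, then $Q_T(f-\delta g_b)\ge e^{-C\delta}Q_T(f)$.*

*(b) If $f\ge b$, then $e^{-C\delta}Q_T(f)\le Q_T(f-\delta h_b)\le Q_T(f+\delta h_b)\le e^{C\delta}Q_T(f)$.*

*(c) $Q_T(\lambda h_b)\le C\lambda^\theta Q_T(b)$.*

*Proof.* Put $\ell=b^{1/H}$, $I_0=(0,\ell]$ and $I_j=(2^{j-1}\ell,2^j\ell]$ for $j\ge1$. Let $e_0=\frac b2\mathbf 1_{I_0}$ and $e_j=2^{jH}b\,\mathbf 1_{I_j}$.

By self-similarity, the events $\{W>-b/2\text{ on }I_0\}$ and $\{W>2^{jH}b\text{ on }I_j\}$ have probabilities at least some $c_0>0$ depending only on $H$. Intersecting each with the event that defines $Q_T(f)$ and using (F3) gives

$$Q_T(f-e_j)\ge c_0\,Q_T(f).$$

This holds for $j\ge1$ if $f\ge0$, and also for $j=0$ if $f\ge b$.

Let $w_0=2$, $w_j=2^{-j(H-\beta)}$ for $j\ge1$, and $w=\sum_jw_j<\infty$. Then $h_b\le\sum_{j\ge0}w_je_j$ and $g_b\le\sum_{j\ge1}w_je_j$. For $\delta\le1/w$,

$$f-\delta\sum_jw_je_j=(1-\delta w)f+\sum_j\delta w_j(f-e_j)$$

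is a convex combination. Log-concavity gives the lower bound in (b), with $e^{-C\delta}=c_0^{\delta w}$. Omitting $j=0$ gives (a). Applying the lower bound to $f+\delta h_b$ gives the upper bound in (b).

Iterating (b) yields $Q_T(2b)\le Q_T(b+h_b)\le CQ_T(b)$. Hence $Q_T(b')\le C(b'/b)^CQ_T(b)$ for all $b'\ge b$. For $b'=\lambda^{H/(H-\beta)}b$ we have $\lambda h_b\le h_{b'}$, so $Q_T(\lambda h_b)\le Q_T(b'+h_{b'})\le CQ_T(b')$. This proves (c). ∎

The next lemma shows that an unlikely early event remains unlikely given survival, however long that survival is.

**Lemma 4.** *Let $b,\lambda\ge1$ and $1\le t\le n$, and let $E$ be an event determined by $X_1,\dots,X_t$. Then*

$$\mathbb P\big(E,\ W(s)>-\lambda h_b(s)\text{ for integers }t<s\le n\big)\le C(\lambda t)^\theta\,\mathbb P(E)^{1/2}Q_n(b).$$

*Proof.* Let $\mathbf X=(X_1,\dots,X_t)$, and write $W(s)=\mu_s\cdot\mathbf X+W^\perp(s)$ with $W^\perp$ independent of $\mathbf X$.

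For $s\le t$ we have $W^\perp(s)=0$ and $|\mu_s|\le\sqrt t$. For $s>t$ we have $\mu_s=\Gamma_t^{-1}\operatorname{Cov}(\mathbf X,W(s))$, and each covariance is at most $Cs^{2H-1}$ in absolute value by (F1). By (F2) and $\beta>2H-1$, it follows that $|\mu_s|\le C\sqrt t\,h_b(s)$ for all $s$.

Given $\mathbf X=x$, the barrier event therefore implies $W^\perp>-\Lambda h_b$ on $\{1,\dots,n\}$, where $\Lambda=\lambda+C\sqrt t\,|x|$. The event $\{|\mathbf X|\le2\sqrt t\}$ has probability at least $3/4$ and is independent of $W^\perp$. So for fixed $\Lambda$,

$$\mathbb P(W^\perp>-\Lambda h_b)\le\tfrac43\,Q_n\big((\Lambda+2Ct)h_b\big)\le C(\lambda+t+\sqrt t\,|x|)^\theta Q_n(b),$$

by Lemma 3(c). Integrate over $x\in E$, apply the Cauchy–Schwarz inequality, and use $\mathbb E|\mathbf X|^{2\theta}\le Ct^\theta$. ∎

**Theorem 2.** *Let $\eta=(H-\beta)/(2H)$. There are constants $C$ and $B_*$ such that, for all $B_0\ge B_*$,*

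$$\sup_{n\ge1}\left|\frac{\mathbb P(\tau>n)}{\Psi\big(B_0/(\kappa n^H)\big)}-1\right|\le CB_0^{-\eta}.\tag{5}$$

*Proof.* Put $b=B_0/\kappa$ and $\delta=b^{-\eta}$, with $b$ so large that $\delta\le\delta_0$. Then $\delta h_b(t)\ge b^\eta t^\beta$. Call $t$ *bad* if $|R_t|>b^\eta t^\beta$. Lemma 2 and Markov's inequality give

$$\mathbb P(t\text{ is bad})\le C_r\,b^{-\eta r}t^{-(\beta-\zeta)r}.\tag{6}$$

Fix $r\ge2$ with $(\beta-\zeta)r/2\ge\theta+2$.

Let $K_\pm=\{W(s)>-(b\pm\delta h_b(s)),\ s=1,\dots,n\}$. By Lemma 3(b), $\mathbb P(K_\pm)=(1+O(\delta))Q_n(b)$. If no time up to $n$ is bad, then $K_-$ implies $\tau>n$, which in turn implies $K_+$.

Now suppose that $K_-$ or $\{\tau>n\}$ occurs and that $t$ is the last bad time up to $n$. Then $W(s)>-2h_b(s)$ for all integers $t<s\le n$. By Lemma 4 and (6), the total probability of this case is at most

$$C\,Q_n(b)\sum_{t\ge1}t^\theta\,\mathbb P(t\text{ is bad})^{1/2}\le C\delta\,Q_n(b).$$

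Hence $\mathbb P(\tau>n)=(1+O(\delta))Q_n(b)$, uniformly in $n$.

It remains to pass to continuous time. Let $J$ be the event that $W(s)-W(j)\ge-\delta h_b(j)$ for all integers $j\ge0$ and all $s\in[j,j+1]$. The minimum of $W$ on $[0,1]$ has a finite second moment and $2\beta>1$, so

$$\mathbb P(J^c)\le C\sum_{j\ge0}(\delta h_b(j))^{-2}\le C\delta.$$

On $K_-\cap J$ we have $W\ge-b$ throughout $[0,n]$. By (F3) and self-similarity,

$$(1-C\delta)\,Q_n(b)\le\mathbb P(K_-)\mathbb P(J)\le\Psi(b/n^H)\le Q_n(b).\tag{7}$$

Combining the two comparisons proves (5). ∎

#### 2) Recovery state

When the buffer empties, consumption stops until the level returns to $B_0$. Let $D(t)$ be the total time spent in these outages, the "dark windows" of [4], up to time $t$. The buffer level is

$$B(t)=B_0+S(t)+\bar qD(t).$$

Let $M(t)=\max_{0\le u\le t}(-S(u))$, which does not depend on $B_0$. The following is a variant of the classical reflection formula for queues.

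**Proposition 1.** *On every traffic path and for every $t$,*

$$M(t)-B_0\le\bar qD(t)\le M(t).\tag{8}$$

*The lower bound holds for every policy of suspending service.*

*Proof.* For $u\le t$, the condition $B(u)\ge0$ gives $\bar qD(t)\ge\bar qD(u)\ge-S(u)-B_0$. For the upper bound, assume $D(t)>0$ and let $u$ be the supremum of the dark times up to $t$. Then $B(u)\le B_0$, so $\bar qD(t)=\bar qD(u)=B(u)-B_0-S(u)\le M(t)$. ∎

## IV. Results and Discussion

### A. Channel Availability for QKD

Table I specializes Theorem 1 to $N=80$. At half load, the optimal allocation leaves 40 quantum channels, while the guard band leaves one.

**Table I. Quantum channels on an 80-channel grid**

| Classical channels $k$ | 1–14 | 15–16 | 17–20 | 21–26 | 27 | 28–40 | above 40 |
|---|---|---|---|---|---|---|---|
| $q_0(k)$, from [4] | $81-2k$ | 51–49 | 47–41 | 39–29 | 27 | 25–1 | 0 |
| $q^*(k)$, optimal | $80-k$ | 64 | 60 | 54 | 53 | 40 | 0 |

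Since $q^*$ is optimal in every slot, (4) with $q=q^*$ is the largest mean availability of any allocation policy. Table II evaluates it for the three traffic categories of [4].

The new entries are rounded hand evaluations of (4), not simulations. The daily average is approximated by the midpoint rule at the six phases $2\pi t/T_{24}=15^\circ,45^\circ,\dots,165^\circ$. We list the mean number of blocked channels at each phase so that the values can be checked.

**Table II. Mean number of quantum channels**

| Category $(p,\alpha,\sigma)$ | Blocked channels at the six phases | Reported in [4] | Optimal |
|---|---|---|---|
| 1 $(40,\,0.875,\,0.3)$ | 57.7, 50.0, 35.8, 21.4, 11.3, 6.4 | 36.22 (45%) | ≈ 49.6 (62%) |
| 2 $(16,\,0.15,\,0.08)$ | 17.9, 17.4, 16.6, 15.7, 14.9, 14.5 | 50.25 (63%) | ≈ 63.8 (80%) |
| 3 $(16,\,0.6,\,0.8)$ | 25.7, 23.7, 20.1, 15.9, 12.3, 10.3 | 51.81 (65%) | ≈ 62.0 (77%) |

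### B. Reliability Horizon

In [4], the horizon $t_0$ is the time at which the mean buffer level equals three standard deviations. That criterion involves a single instant, so it does not by itself bound the risk of an earlier outage. Theorem 2 supplies such a bound.

For $0<\varepsilon<1$, let $t_\varepsilon$ be the largest $n$ with $\mathbb P(\tau\le n)\le\varepsilon$. The function $\Psi$ is log-concave, nondecreasing and below $1$, with limit $1$. It is therefore continuous and strictly increasing on $(0,\infty)$. With $\Psi(x_\varepsilon)=1-\varepsilon$, (5) gives

$$t_\varepsilon\sim\Big(\frac{B_0}{\kappa x_\varepsilon}\Big)^{1/H}\qquad(B_0\to\infty).$$

For $s\le t$ we have $\operatorname{Cov}(W(s),W(t))\ge s^{2H}$. Slepian's comparison with Brownian motion run at time $s^{2H}$, together with the reflection principle, gives

$$\Phi(-x)\le1-\Psi(x)\le2\Phi(-x).$$

By Lemma 2, $\operatorname{Var}S(n)\sim\kappa^2n^{2H}$, and $\mathbb ES(n)$ is bounded. Hence $\mathbb P(\tau\le t_0)\to1-\Psi(3)$, which lies between 0.13% and 0.27%. The 99.73% confidence stated in [4] is thus valid over the whole interval in the limit of large buffers.

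The gain in channels can also be spent on reliability. Suppose the link uses $q^*$ but serves only the demand that is balanced for $q_0$. For $N\ge3$, the buffer then has a drift $c>0$. For $r>1/(1-H)$, Lemma 2 and a union bound give

$$\mathbb P(\tau<\infty)\le C_r\sum_{n\ge1}\frac{n^{Hr}}{(B_0+cn)^r}\le C_rB_0^{\,1-(1-H)r}.$$

At that demand, the horizon is infinite for every confidence level below one, once $B_0$ is large enough.

### C. Recovery Dynamics and the Reset Level

For mission-critical service, [4] recommends choosing $B_0$ to minimize the product of outage frequency and outage duration. This product is the dark fraction $D(t)/t$. By (8), changing $B_0$ to $B_0'$ changes $D(t)$ by at most $\max\{B_0,B_0'\}/\bar q$, for all $t$.

Lemma 2 with $r$ large gives $\mathbb E\max_{t\le n}|R_t|\le C_rn^{\zeta+1/r}=o(n^H)$. Together with (8) and self-similarity, this yields, for every $B_0$,

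$$\frac{\mathbb ED(n)}n\sim\frac{\kappa}{\bar q}\;\mathbb E\Big[\max_{[0,1]}W\Big]\,n^{H-1}\qquad(n\to\infty).$$

The reset level thus controls how downtime is divided into windows, but has no effect on its leading-order total. By the lower bound in (8), no adaptive reset policy with the same initial stock reduces that total to leading order.

### D. Tail of the Hitting Time

We use two results of Hashorva and Novikov [11], stated for $H>1/2$ and with $W$ replaced by $-W$.

- **(H1)** (Theorem 1.1 and Corollary 1.2.) There are $C_H,C_H'\in(0,\infty)$ such that $\Psi(x)\sim C_Hx^{(1-H)/H}$ as $x\downarrow0$, and $\mathbb P(W\ge0\text{ on }[1,y])\sim C_H'y^{H-1}$ as $y\to\infty$.
- **(H2)** (Lemma 2.3, Eq. (2.11).) Let $G_0,G,G_1$ be events of the form $\{W(s)\ge-v_s\text{ for all }s\in T\}$, with all $v_s\ge0$, on three disjoint finite sets of positive times. Suppose the times of $G_0$ are at most $y_0$, and those of $G_1$ exceed $y_1\ge y_0$. Then, with $C$ depending only on $H$,
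$$\left|\ln\frac{\mathbb P(G_1\mid G\cap G_0)}{\mathbb P(G_1\mid G)}\right|\le C(y_0/y_1)^{1-H}.$$

The survival event of the buffer is not of this form, because it depends nonlinearly on the noise. Lemmas 2–4 bridge the gap.

**Theorem 3.** *For every $B_0>0$ there is $V(B_0)\in(0,\infty)$ such that*

$$\mathbb P(\tau>n)\sim V(B_0)\,n^{H-1}\qquad(n\to\infty).$$

*Moreover, $V(B_0)=C_H(B_0/\kappa)^{(1-H)/H}\big(1+O(B_0^{-\eta})\big)$ as $B_0\to\infty$.*

*Proof.* Put $b=B_0/\kappa$. Monotonicity of $Q_n$, (7) and (H1) give $Q_n(1)\le Cn^{H-1}$. Fix integers $1\le n_1<n_2$, and for $n>n_2$ set

$$A_n=\{W\ge0\text{ on }[n_2,n]\},\qquad E_n=\{\tau>n_2-1\}\cap A_n.$$

*Step 1: $E_n$ approximates $\{\tau>n\}$.* Now call $t$ bad if $|R_t|>t^\beta$. Suppose that $E_n$ or $\{\tau>n\}$ occurs and that $t$ is the last bad time in $[n_1,n]$. Then $W(s)>-(b+1)h_1(s)$ for integers $t<s\le n$. By Lemmas 2 and 4, summed over $t\ge n_1$, this case has probability at most $C_bn_1^{-1}n^{H-1}$.

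If there is no bad time in $[n_1,n]$, each of the two events implies

$$U_n=\{W(s)>-b-s^\beta\text{ for integers }n_1\le s\le n\}.$$

Moreover, the two events then coincide on

$$U_n'=U_n\cap\{W(s)\ge s^\beta\text{ for real }s\in[n_2,n]\}.$$

Lemma 4 gives $\mathbb P(U_n)\le C_{b,n_1}n^{H-1}$.

Apply Lemma 3(a) with $f(s)=b+s^\beta$, level $(n_2-1)^H$ and $\delta=(b+4)(n_2-1)^{\beta-H}$, taking $n_2$ so large that $\delta\le\delta_0$. It shows that, with probability at least $e^{-C\delta}\mathbb P(U_n)$, the event $U_n$ occurs and $W(j)>3j^\beta$ for all integers $n_2\le j\le n$.

The event that $W(s)-W(j)\ge-j^\beta$ on $[j,j+1]$ for all $j\ge n_2$ has probability at least $1-C\sum_{j\ge n_2}j^{-2\beta}$. These two events together imply $U_n'$. By (F3), $\mathbb P(U_n')/\mathbb P(U_n)\to1$ as $n_2\to\infty$, uniformly in $n$.

Choosing first $n_1$ and then $n_2$ large, we can therefore make

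$$\limsup_{n\to\infty}\,n^{1-H}\big|\mathbb P(\tau>n)-\mathbb P(E_n)\big|\tag{9}$$

arbitrarily small.

*Step 2: $n^{1-H}\mathbb P(E_n)$ converges.* By (H1) and self-similarity, $n^{1-H}\mathbb P(A_n)$ has a positive limit. The event $\{\tau>n_2-1\}$ is determined by $Z=(W(1),\dots,W(n_2-1))$. It thus suffices to show that the density $f_n$ of $Z$ given $A_n$ converges in $L^1$.

Apply (H2) with $G_0=\{Z\ge-v\}$, and with $G$ and $G_1$ requiring $W\ge0$ on increasingly fine grids of $[n_2,n]$ and $(n,n']$. The ratio in (H2) equals $\mathbb P(G_0\mid G\cap G_1)/\mathbb P(G_0\mid G)$. So $\mathbb P(Z\ge-v\mid A_n)$ is a Cauchy sequence for every $v\ge0$. By inclusion–exclusion, the integral of $f_n$ converges on every box in the negative orthant.

Write $Z=Z'+Z''$, where $Z'=\mathbb E[Z\mid W(s),\,s\ge n_2]$. The Gaussian vector $Z''$ is independent of $Z'$ and $A_n$. Its covariance $\Sigma$ is nonsingular. Indeed, otherwise some $W(j)$ would be determined by the values of $W$ at distance at least $1$ from $j$, whereas this conditional variance is positive by the local nondeterminism of fBM [19].

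With $\varphi_\Sigma$ the density of $Z''$, we have $f_n(z)=\mathbb E[\varphi_\Sigma(z-Z')\mid A_n]$. This extends to an entire function satisfying

$$|f_n(x+iy)|\le\varphi_\Sigma(0)\exp\big(\tfrac12y^{\mathsf T}\Sigma^{-1}y\big).$$

By Montel's theorem, every subsequence has a further subsequence that converges locally uniformly. All limits have the same integrals over boxes in the negative orthant. They therefore agree there and, being entire, everywhere. Hence $f_n$ converges locally uniformly.

Lemma 4 with $t=n_2-1$ gives $\mathbb P(|Z|>y\mid A_n)\le C_{n_2}\mathbb P(|Z|>y)^{1/2}$. The densities are thus tight, and they converge in $L^1$.

*Step 3: The limit.* By (9) and Step 2, $n^{1-H}\mathbb P(\tau>n)$ converges to a finite limit $V(B_0)$. Letting $n\to\infty$ in (5) and using (H1) gives the stated form of $V$. In particular, $V(B')>0$ for some $B'$.

For arbitrary $B_0>0$, note that $q(1)>\bar q$. Choose a multiple $n_0$ of $T_{24}$ with $B_0+n_0(q(1)-\bar q)\ge B'$. Consider the event that $N_C(t)=1$ for all $t\le n_0$, and the event that $S(n_0+s)-S(n_0)>-B'$ for all $s\le n$. Both are increasing in the increments of $W$, and together they imply $\tau>n_0+n$. By (F3) and periodicity,

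$$V(B_0)\ge\mathbb P\big(N_C(t)=1\text{ for all }t\le n_0\big)\,V(B')>0.\qquad∎$$

The mean depletion time is therefore infinite for every reset level. The Bihill density fitted in [4] decays as $m(t)\,t^{-m_2}$ with a free parameter $m_2$. By Theorem 3, it can be valid in the tail only if $m_2=2-H$.

## V. Discussion and Conclusion

We determined the exact FWM-free capacity of a shared WDM grid. In the model of [4], it raises the share available to QKD from 45–65% to about 62–80%. We also replaced the fitted depletion law by a proved one. For large buffers, the diurnal cycle, the traffic volatility and the allocation rule enter the survival probability only through the explicit constant $\kappa$.

These results have limits. As in [4], FWM products are treated as lines on the grid, and all usable channels have the same key rate. Raman scattering, finite linewidths and switching times are not modeled. Interleaving requires good isolation between adjacent channels, and Remark 2 shows that the gain is at most one channel without it. The buffer theorems hold for either allocation, but we have not computed the constants in (5), and we give no closed form for $\Psi$ or $C_H$.

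Natural next steps are to optimize the allocation with channel-dependent key rates, to obtain explicit constants for moderate buffers, and to treat random key consumption.
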